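\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\Che}{\mathord}{mcy}{"51}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\Meet}{\bigwedge}
\newcommand{\bigjoin}{\bigvee}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\under}{\vartriangleleft}
\newcommand{\forcs}{\mathord{\rightsquigarrow}}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
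\newtheorem{eg}[theorem]{Example}

\title{Countable sublattices of free lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Nation, conjectured by J\'onsson, the finite sublattices of free lattices are the finite semidistributive lattices that satisfy Whitman's condition.
We solve the corresponding problem for countable lattices.
A countable lattice embeds in a free lattice if and only if it satisfies Whitman's condition and each element is least in its fiber over some finite lower bounded quotient and greatest in its fiber over some finite upper bounded quotient.
We deduce a local-to-global criterion, extend Nation's theorem to the countable members of every finitely generated variety, and determine the Borel complexity of the class of countable sublattices of free lattices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
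\tableofcontents

\section{Introduction}\label{intro}

A lattice is \newword{semidistributive} if $a\join b=a\join c$ implies $a\join b=a\join(b\meet c)$, and dually.
It satisfies \newword{Whitman's condition} if
\[
\tag{W}
a\meet b\le c\join d\quad\text{implies}\quad
a\le c\join d,\ \ b\le c\join d,\ \ a\meet b\le c,\ \text{ or }\ a\meet b\le d.
\]
Write $\FL(X)$ for the free lattice on a set $X$.
Whitman~\cite{Whitman} showed that $\FL(X)$ satisfies (W), and that $\FL(3)$ contains every countably generated free lattice.
J\'onsson~\cite{Jonsson} introduced semidistributivity in order to study the sublattices of free lattices, all of which have both properties.
His conjecture that the two properties suffice in the finite case was proved by Nation~\cite{Nation}.

\begin{theorem}[Nation]\label{nation}
A finite lattice embeds in a free lattice if and only if it is semidistributive and satisfies \textup{(W)}.
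\end{theorem}

The question of which infinite lattices, and in particular which countable lattices, embed in a free lattice goes back to the same work of J\'onsson.
It is among the open problems in the monograph of Freese, Je\v{z}ek and Nation~\cite{FJN}.
Galvin and J\'onsson~\cite{GJ} settled the distributive case.
Kostinsky~\cite{Kostinsky}, extending work of McKenzie~\cite{McKenzie}, settled the finitely generated case, in which a lattice embeds in a free lattice exactly when it is projective.
Freese and Nation~\cite{FN} characterized the projective lattices of all cardinalities, but a sublattice of a free lattice need not be projective.
Further necessary conditions for embeddability were found by Reinhold~\cite{Reinhold}.

In this paper we characterize the countable sublattices of free lattices.
Our starting point is the study of infinite semidistributive lattices by Reading, Speyer and Thomas~\cite{RST}.
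They represent each finite semidistributive lattice by a two-acyclic factorization system on its join-irreducible elements, and their examples show how an infinite semidistributive lattice can escape such a description when it lacks the necessary least and greatest elements.
The same difficulty separates sublattices of free lattices from projective lattices.
We get around it by working with finite quotients, whose fibers need not have least or greatest elements.

A \newword{join cover} of an element $x$ is a finite nonempty set $U$ with $x\le\bigjoin U$.
It is \newword{trivial} if $x\le u$ for some $u\in U$.
A set $V$ \newword{refines} $U$ if each element of $V$ is below some element of $U$.
A finite lattice $K$ is \newword{lower bounded} if there is a function $r:K\to\NN$ such that every nontrivial join cover of any $x\in K$ is refined by a join cover $V$ of $x$ with $r(v)<r(x)$ for all $v\in V$.
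\newword{Upper bounded} lattices are defined dually.
The finite lattices with both properties are the congruence uniform lattices~\cite{Day}.
In the language of~\cite[Section~7.2]{RST}, they are the finite semidistributive lattices whose forcing relation is acyclic.

We say that a homomorphism $h:L\to K$ \newword{pins $a\in L$ from below} if $h(a)\le h(b)$ implies $a\le b$, or equivalently if $a$ is the least element of its fiber.
\newword{Pinning from above} is dual.
We call $L$ \newword{pointwise bounded} if each element of $L$ is pinned from below by a homomorphism onto a finite lower bounded lattice, and is pinned from above by a homomorphism onto a finite upper bounded lattice.
The homomorphisms may depend on the element.
Our main result is the following.

\begin{theorem}\label{main}
A countable lattice embeds in a free lattice if and only if it is pointwise bounded and satisfies \textup{(W)}.
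In this case it embeds in $\FL(3)$.
\end{theorem}

The theorem identifies the only obstruction that cannot be seen in finitely generated sublattices.
Define the \newword{lower index} of $a\in L$ to be the least cardinality of a quotient of $L$ that pins $a$ from below, and define the \newword{upper index} dually.

\begin{theorem}\label{local}
For a lattice $L$ of any cardinality, the following are equivalent.
\begin{enumerate}[\qquad\rm(i)]
\item Every countable sublattice of $L$ embeds in a free lattice.
\item $L$ is pointwise bounded and satisfies \textup{(W)}.
\item Every finitely generated sublattice of $L$ embeds in a free lattice, and every element of $L$ has finite lower index and finite upper index.
\end{enumerate}
\end{theorem}

The condition on indices cannot be dropped, even for locally finite lattices (Example~\ref{nested}).
For locally finite lattices, it can be read off from the factorization systems of the finite sublattices (Corollary~\ref{loc fin}).
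In a finitely generated variety it follows from the other conditions, and we obtain the following common extension of Theorem~\ref{nation} and the embedding theorem of Galvin and J\'onsson.

\begin{theorem}\label{variety}
Suppose $L$ belongs to the variety generated by a finite lattice.
Then $L$ embeds in a free lattice if and only if it is countable, is semidistributive, and satisfies \textup{(W)}.
\end{theorem}

More generally, Theorem~\ref{main} decides embeddability for every lattice that does not contain $\FL(3)$, and so for every lattice that satisfies a nontrivial identity (Corollary~\ref{no FL3}).
We do not characterize the uncountable sublattices of free lattices.
These require some further condition, because an uncountable chain satisfies condition~(ii) of Theorem~\ref{local} but does not embed~\cite{GJ}.

Section~\ref{main sec} proves Theorem~\ref{main}.
The method of making a map preserve joins and then meets, with (W) ensuring that the second step does not undo the first, comes from the theory of projective lattices~\cite{McKenzie,Kostinsky,FN}.
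There it is carried out once, on the whole lattice.
We carry it out infinitely often, on pairs of finite quotients, so as to trap an embedding between an increasing sequence of join-preserving maps and a decreasing sequence of meet-preserving maps.
Section~\ref{local sec} proves Theorem~\ref{local}, and Section~\ref{types sec} treats special classes of lattices.
Section~\ref{examples sec} gives examples and shows that the countable sublattices of free lattices form a $\boldsymbol{\Pi}^0_3$-complete Borel class.

\section{The embedding theorem}\label{main sec}

After recalling some facts about lower bounded lattices in Section~\ref{bounded sec}, we prove the easy direction of Theorem~\ref{main} in Section~\ref{necessity sec}.
The other direction occupies Sections~\ref{completion sec}--\ref{limit sec}.

\subsection{Lower bounded lattices}\label{bounded sec}

Lattices are nonempty and need not have a least or greatest element.
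A map \newword{preserves joins} if it preserves joins of pairs, and similarly for meets.
Maps into a lattice are compared pointwise.

We use the standard fact that the class of finite lower bounded lattices is closed under sublattices, homomorphic images and finite products~\cite[Chapter~II]{FJN}.
In particular, the conditions of Theorem~\ref{main} pass to sublattices.
The next lemma is also a standard part of this theory (see~\cite{McKenzie,JN,FJN}).
We include the proof because we will need the explicit iteration.

\begin{lemma}\label{minorant}
Let $K$ be a finite lower bounded lattice, let $M$ be any lattice, and let $\gamma:K\to M$ be order-preserving.
Put $\gamma_0=\gamma$ and
\[
\gamma_{n+1}(x)=\Meet_{U}\ \bigjoin_{u\in U}\gamma_n(u),
\]
where $U$ ranges over all join covers of $x$ in $K$.
The sequence $\gamma_0\ge\gamma_1\ge\cdots$ is eventually constant, and its final value $\gamma^-$ is the greatest join-preserving map below $\gamma$.
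For every lattice homomorphism $\pi:M\to M'$, we have $\pi\gamma^-=(\pi\gamma)^-$.
\end{lemma}

\begin{proof}
The sequence decreases because $\{x\}$ is a join cover of $x$.
Each $\gamma_n$ is order-preserving, because a join cover of $x$ is a join cover of every element below $x$.

We show by induction on $r(x)$ that $\gamma_{n+1}(x)=\gamma_n(x)$ for all $n\ge r(x)$.
We must check that $\gamma_n(x)\le\bigjoin_{u\in U}\gamma_n(u)$ for each join cover $U$ of $x$.
This is clear if $U$ is trivial.
Otherwise, $U$ is refined by a join cover $V$ of $x$ with $r(v)\le r(x)-1\le n-1$ for all $v\in V$, and
\[
\gamma_n(x)\le\bigjoin_{v\in V}\gamma_{n-1}(v)=\bigjoin_{v\in V}\gamma_n(v)\le\bigjoin_{u\in U}\gamma_n(u).
\]
Thus the sequence stabilizes.
Taking $U=\{x_1,x_2\}$ and $x=x_1\join x_2$ shows that $\gamma^-$ preserves joins.
A join-preserving map below $\gamma_n$ is also below $\gamma_{n+1}$, so $\gamma^-$ is the greatest join-preserving map below $\gamma$.
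The last assertion holds because the iteration uses only finite meets and joins.
\end{proof}

Dually, if $K'$ is a finite upper bounded lattice and $\gamma:K'\to M$ is order-preserving, there is a least meet-preserving map $\gamma^+$ above $\gamma$.
It satisfies $\pi\gamma^+=(\pi\gamma)^+$, and it is the final value of the increasing sequence given by $\gamma_0=\gamma$ and
\begin{equation}\label{upper iteration}
\gamma_{n+1}(y)=\bigjoin_{V}\ \Meet_{v\in V}\gamma_n(v),
\end{equation}
where $V$ ranges over the nonempty subsets of $K'$ with $\Meet V\le y$.

\subsection{From free lattices to finite quotients}\label{necessity sec}

The following proposition is a restatement of a well-known construction~\cite[Chapter~III]{FJN}.

\begin{prop}\label{necessity}
Every sublattice of a free lattice is pointwise bounded and satisfies \textup{(W)}.
\end{prop}

\begin{proof}
By Whitman's theorem, $\FL(X)$ satisfies (W), and each generator has only trivial join covers.
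By duality and the closure properties above, it is enough to pin each $w\in\FL(X)$ from below by a homomorphism to a finite lower bounded lattice.

Fix a term representing $w$, and let $S\subseteq\FL(X)$ be the set of values of its subterms.
For $s\in S$, let $r(s)$ be the least length of a subterm with value $s$.
We claim that each nontrivial join cover $U$ of $s$ in $\FL(X)$ is refined by a join cover $V\subseteq S$ of $s$ with $r(v)<r(s)$ for all $v\in V$.

Since $s$ is not a generator, it equals $s_1\join s_2$ or $s_1\meet s_2$, with $s_i\in S$ and $r(s_i)<r(s)$.
In the first case, $U$ is a join cover of both $s_1$ and $s_2$.
In the second case, repeated use of (W) shows that $U$ is a join cover of at least one of them.
For each $s_i$ that is covered by $U$, take the set $\{s_i\}$ if the cover is trivial, and otherwise take the refinement supplied by induction.
The union of these sets is the required $V$.

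Adjoin a new least element $0$ to $\FL(X)$, and let $K$ consist of $0$ and the joins of nonempty subsets of $S$.
This is a finite lattice, whose joins agree with those of $\FL(X)\cup\{0\}$.
Extend $r$ to $K$ by giving the elements outside $S$ a value larger than all its values on $S$.
The claim then shows that $K$ is lower bounded.

For $u\in\FL(X)$, let $h(u)$ be the greatest element of $K$ below $u$.
The map $h$ preserves meets.
If $s\in S$ and $s\le u\join v$, then by the claim $s$ is below a join of elements of $S$, each of which is below $u$ or $v$.
Hence $s\le h(u)\join h(v)$, and so $h$ preserves joins.
Finally, $h(w)\le h(u)$ implies $w=h(w)\le u$.
\end{proof}

\subsection{Finite quotients and Whitman's condition}\label{completion sec}

Let $h:L\to K$ and $k:L\to K'$ be homomorphisms onto finite lattices.
For $x\in K$ and $y\in K'$, define
\[
F_x=\{b\in L:h(b)\ge x\}\quad\text{and}\quad I_y=\{b\in L:k(b)\le y\}.
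\]
These are a nonempty filter and a nonempty ideal of $L$.
We have $F_{x_1\join x_2}=F_{x_1}\cap F_{x_2}$ and $I_{y_1\meet y_2}=I_{y_1}\cap I_{y_2}$.
The filter $F_x$ need not have a least element, so we enlarge $L$ to supply one.

\begin{lemma}\label{completion}
Every lattice $L$ is a sublattice of a lattice $\hL$ with the following property.
For all $h$ and $k$ as above, the elements
\[
x^\flat=\Meet F_x\quad\text{and}\quad y^\sharp=\bigjoin I_y
\]
exist in $\hL$, the map $x\mapsto x^\flat$ preserves joins, and the map $y\mapsto y^\sharp$ preserves meets.
\end{lemma}

\begin{proof}
Let $\Fil(L)$ be the lattice of nonempty filters of $L$ under reverse containment, and let $\hL$ be the lattice of nonempty ideals of $\Fil(L)$ under containment.
Principal filters and principal ideals give lattice embeddings $L\to\Fil(L)\to\hL$.
The image of $b\in L$ is $\{F\in\Fil(L):b\in F\}$.

The meet of $F_x$ in $\hL$ is $\{F:F\supseteq F_x\}$, which is the image of $F_x\in\Fil(L)$.
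Joins in $\Fil(L)$ are intersections, so $x\mapsto x^\flat$ preserves joins.
Since $I_y$ is directed, its join in $\hL$ is $\{F:F\cap I_y\neq\emptyset\}$.
A filter meets both $I_{y_1}$ and $I_{y_2}$ if and only if it meets their intersection, so $y\mapsto y^\sharp$ preserves meets.
\end{proof}

We fix such a lattice $\hL$ and use only the properties stated in the lemma, which are self-dual.
For every $b\in L$ we have $h(b)^\flat\le b\le k(b)^\sharp$.
The first inequality is an equality if $h$ pins $b$ from below, and the second is an equality if $k$ pins $b$ from above.

Write $y\under x$ if every element of $I_y$ is below every element of $F_x$, or equivalently if $y^\sharp\le x^\flat$.
This relation persists if we decrease $y$ or increase $x$.
For $b\in L$, the definitions give
\begin{equation}\label{under facts}
k(b)\under x\ \Longrightarrow\ h(b)\le x
\qquad\text{and}\qquad
y\under h(b)\ \Longrightarrow\ y\le k(b).
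\end{equation}

Quotients of $L$ need not satisfy (W), but the relation $\under$ between two quotients does.
The argument resembles the one by which Baker and Hales~\cite{BH} pass (W) to ideal lattices.

\begin{lemma}\label{mixed W}
Suppose $L$ satisfies \textup{(W)}.
Let $V$ be a nonempty subset of $K'$ and suppose $\Meet V\under x_1\join x_2$.
Then either $v\under x_1\join x_2$ for some $v\in V$, or $\Meet V\under x_j$ for some $j\in\{1,2\}$.
\end{lemma}

\begin{proof}
By induction on $|V|$, it is enough to treat $V=\{y_1,y_2\}$.
Suppose that all four conclusions fail.
For $i,j\in\{1,2\}$, choose
\[
b_i\in I_{y_i},\quad c_i\in F_{x_1\join x_2},\quad d_j\in I_{y_1\meet y_2},\quad e_j\in F_{x_j}
\]
with $b_i\not\le c_i$ and $d_j\not\le e_j$.
Put $B_i=b_i\join d_1\join d_2\in I_{y_i}$ and $E_j=e_j\meet c_1\meet c_2\in F_{x_j}$.
Then $B_1\meet B_2\in I_{y_1\meet y_2}$ and $E_1\join E_2\in F_{x_1\join x_2}$, so $B_1\meet B_2\le E_1\join E_2$.
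Apply (W) to this inequality.
If $B_i\le E_1\join E_2$ then $b_i\le c_i$, and if $B_1\meet B_2\le E_j$ then $d_j\le e_j$.
Both are contradictions.
\end{proof}

\subsection{Approximations}\label{approx sec}

For the rest of Section~\ref{main sec}, fix a lattice $L$ satisfying (W) and a surjective lattice homomorphism $\pi:M\to\hL$.
An \newword{approximation} is a quadruple $(h,k,\beta,\alpha)$ consisting of
\begin{itemize}
\item a homomorphism $h$ from $L$ onto a finite lower bounded lattice $K$,
\item a homomorphism $k$ from $L$ onto a finite upper bounded lattice $K'$,
\item a join-preserving map $\beta:K\to M$, and
\item a meet-preserving map $\alpha:K'\to M$,
\end{itemize}
subject to the following conditions.
\begin{enumerate}[\qquad\rm({A}1)]
\item $\beta(h(b))\le\alpha(k(b))$ for all $b\in L$.
\item $\pi\beta(x)=x^\flat$ for all $x\in K$, and $\pi\alpha(y)=y^\sharp$ for all $y\in K'$.
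\end{enumerate}
We say that an approximation $(h_1,k_1,\beta_1,\alpha_1)$ \newword{improves} $(h,k,\beta,\alpha)$ if $\beta h\le\beta_1h_1$ and $\alpha_1k_1\le\alpha k$, as maps from $L$ to $M$.
This relation is transitive.

Approximations exist.
Take $K=\{x\}$ and $K'=\{y\}$ to be one-element lattices, choose preimages $m_0$ of $x^\flat$ and $m_1$ of $y^\sharp$, and put $\beta(x)=m_0\meet m_1$ and $\alpha(y)=m_1$.

We have two ways to improve an approximation.
The first passes to a finer quotient.

\begin{prop}\label{refine}
Let $(h,k,\beta,\alpha)$ be an approximation.
Let $h_1$ be a homomorphism from $L$ onto a finite lower bounded lattice $K_1$, and suppose $h=ph_1$ for a homomorphism $p:K_1\to K$.
Then there is an approximation $(h_1,k,\beta_1,\alpha)$ that improves $(h,k,\beta,\alpha)$.
The dual statement holds for $k$.
\end{prop}

\begin{proof}
For $x\in K_1$, the notations $F_x$ and $x^\flat$ refer to $h_1$.
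Choose $m_x\in M$ with $\pi(m_x)=x^\flat$, and put $g(x)=\bigjoin_{x'\le x}m_{x'}$.
Then $g$ is order-preserving and $\pi g(x)=x^\flat$.
Define
\[
\gamma(x)=\bigl(g(x)\join\beta(p(x))\bigr)\meet\Meet_{y\in k(F_x)}\alpha(y).
\]
The last meet is finite and nonempty, and $\gamma:K_1\to M$ is order-preserving.

Since $F_x\subseteq F_{p(x)}$, we have $\pi\beta(p(x))=p(x)^\flat\le x^\flat$.
For $b\in F_x$, we have $\pi\alpha(k(b))=k(b)^\sharp\ge b\ge x^\flat$.
Therefore $\pi\gamma(x)=x^\flat$.
For $b\in F_x$, condition (A1) gives $\beta(p(x))\le\beta(h(b))\le\alpha(k(b))$, and therefore $\beta p\le\gamma$.

Let $\beta_1=\gamma^-$, as in Lemma~\ref{minorant}.
The map $\beta p$ preserves joins, so $\beta p\le\beta_1$, and hence $\beta h\le\beta_1h_1$.
The map $\pi\gamma$ preserves joins by Lemma~\ref{completion}, so $\pi\beta_1=(\pi\gamma)^-=\pi\gamma$.
This proves (A2).
Finally, each $b\in L$ lies in $F_{h_1(b)}$, so $\beta_1(h_1(b))\le\gamma(h_1(b))\le\alpha(k(b))$.
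This proves (A1).
\end{proof}

The second improvement keeps the quotients and brings $\beta$ and $\alpha$ together.
It is the only step that uses (W).

\begin{prop}\label{tighten}
Every approximation $(h,k,\beta,\alpha)$ is improved by an approximation $(h,k,\beta',\alpha')$ such that $\alpha'(y)\le\beta'(x)$ whenever $y\under x$.
\end{prop}

\begin{proof}
Define $\gamma:K'\to M$, $\alpha':K'\to M$ and $\beta':K\to M$ by
\[
\gamma(y)=\alpha(y)\meet\Meet_{x\,:\,y\under x}\beta(x),\qquad
\alpha'=\gamma^+,\qquad
\beta'(x)=\beta(x)\join\bigjoin_{y\,:\,y\under x}\alpha'(y),
\]
where an empty meet or join is omitted.
The map $\gamma$ is order-preserving, so $\alpha'$ is defined, and it preserves meets.
Since $\alpha$ is a meet-preserving map above $\gamma$, we have $\gamma\le\alpha'\le\alpha$.
The map $\beta'$ is order-preserving, it is above $\beta$, and $\alpha'(y)\le\beta'(x)$ whenever $y\under x$.
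It remains to check (A1) and (A2), and to show that $\beta'$ preserves joins.

Recall that $y\under x$ means $y^\sharp\le x^\flat$.
It follows that $\pi\gamma(y)=y^\sharp$.
Since $\gamma\le\alpha'\le\alpha$, also $\pi\alpha'(y)=y^\sharp$, and then $\pi\beta'(x)=x^\flat$.
This proves (A2).

Let $b\in L$.
We have $\beta(h(b))\le\alpha(k(b))$, and by~\eqref{under facts} we have $\beta(h(b))\le\beta(x)$ whenever $k(b)\under x$.
Thus $\beta(h(b))\le\gamma(k(b))\le\alpha'(k(b))$.
Again by~\eqref{under facts}, we have $\alpha'(y)\le\alpha'(k(b))$ whenever $y\under h(b)$.
Hence $\beta'(h(b))\le\alpha'(k(b))$, which proves (A1).

Now let $x=x_1\join x_2$ in $K$, and put $m=\beta'(x_1)\join\beta'(x_2)$.
We must show that $\beta'(x)\le m$.
Since $\beta$ preserves joins, $\beta(x)\le m$.
Let $\gamma_n$ be the iterates~\eqref{upper iteration}, which increase to $\alpha'$.
It is enough to prove, by induction on $n$, that
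\[
\gamma_n(y)\le m\quad\text{for all $y\in K'$ with $y\under x$}.
\]
For $n=0$, this holds because $\gamma(y)\le\beta(x)$.
Assume it for $n$.
Let $y\under x$, and let $V$ be a nonempty subset of $K'$ with $\Meet V\le y$.
Then $\Meet V\under x$, so Lemma~\ref{mixed W} applies.
If some $v_0\in V$ has $v_0\under x$, then $\Meet_{v\in V}\gamma_n(v)\le\gamma_n(v_0)\le m$ by induction.
Otherwise $\Meet V\under x_j$ for some $j$, and
\[
\Meet_{v\in V}\gamma_n(v)\le\Meet_{v\in V}\alpha'(v)=\alpha'\Bigl(\Meet V\Bigr)\le\beta'(x_j)\le m.
\]
Taking the join over all such $V$ gives $\gamma_{n+1}(y)\le m$.
\end{proof}

\subsection{From finite quotients to free lattices}\label{limit sec}

We can now prove a lifting theorem, which takes the place of projectivity.

\begin{theorem}\label{lifting}
Let $L$ be a countable, pointwise bounded lattice satisfying \textup{(W)}.
For every surjective lattice homomorphism $\pi:M\to\hL$, there is a lattice homomorphism $\varphi:L\to M$ such that $\pi\varphi$ is the inclusion of $L$ in $\hL$.
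\end{theorem}

\begin{proof}
We first show that, given $a\in L$, any approximation can be improved to one with $\beta(h(a))=\alpha(k(a))$.

Choose a homomorphism $h_a$ from $L$ onto a finite lower bounded lattice $K_a$ that pins $a$ from below.
The image of $(h,h_a):L\to K\times K_a$ is a finite lower bounded lattice.
The map onto this image pins $a$ from below, and $h$ factors through it.
By Proposition~\ref{refine} and its dual, we may thus assume that $h$ pins $a$ from below and that $k$ pins $a$ from above.
Then $k(a)^\sharp=a=h(a)^\flat$, so $k(a)\under h(a)$.
After applying Proposition~\ref{tighten}, we have $\alpha(k(a))\le\beta(h(a))$, and (A1) gives equality.
By (A2), the common value is mapped to $a$ by $\pi$.

List the elements of $L$ as $a_1,a_2,\ldots$, with repetitions if $L$ is finite.
Applying the previous paragraph to each $a_n$ in turn produces approximations $(h_n,k_n,\beta_n,\alpha_n)$, each improving the one before.
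The maps $\lambda_n=\beta_nh_n$ from $L$ to $M$ preserve joins, the maps $\mu_n=\alpha_nk_n$ preserve meets, and
\[
\lambda_1\le\lambda_2\le\cdots\le\mu_2\le\mu_1,
\qquad
\lambda_n(a_n)=\mu_n(a_n),
\qquad
\pi\lambda_n(a_n)=a_n.
\]
For each $a\in L$, the sequences $\lambda_n(a)$ and $\mu_n(a)$ are therefore eventually constant, with a common value $\varphi(a)$ satisfying $\pi\varphi(a)=a$.
Given $a,b\in L$, choose $n$ so large that $\lambda_n$ and $\mu_n$ agree with $\varphi$ at $a$, $b$, $a\join b$ and $a\meet b$.
Then $\varphi(a\join b)=\varphi(a)\join\varphi(b)$ because $\lambda_n$ preserves joins, and $\varphi(a\meet b)=\varphi(a)\meet\varphi(b)$ because $\mu_n$ preserves meets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are necessary by Proposition~\ref{necessity}.
Conversely, suppose that they hold, and apply Theorem~\ref{lifting} to a surjection from a free lattice $M$ onto $\hL$.
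The resulting homomorphism $\varphi:L\to M$ is injective, because $\pi\varphi$ is injective.
Its image involves only countably many generators of $M$, so $L$ embeds in $\FL(3)$ by Whitman's theorem.
\end{proof}

\section{The local criterion}\label{local sec}

In this section, we prove Theorem~\ref{local}.
We begin by describing the lower index explicitly, using the lattice version of the syntactic congruence of a language.

For $a\in L$, define a relation $\Theta_a$ on $L$ by declaring $b\equiv c$ if and only if
\[
a\le p(b)\iff a\le p(c)
\]
for every lattice polynomial $p$ in one variable with coefficients in $L$.
This relation is a congruence, and taking $p$ to be the identity shows that $L\to L/\Theta_a$ pins $a$ from below.
If $h$ pins $a$ from below, then whether $a\le p(b)$ depends only on $h(b)$, so the kernel of $h$ is contained in $\Theta_a$.
Thus $L/\Theta_a$ is a quotient of every quotient that pins $a$ from below, and the lower index of $a$ is
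\[
\ind_L(a)=|L/\Theta_a|.
\]
For a sublattice $S$ containing $a$, we write $\Theta_a^S$ and $\ind_S(a)$ for the same objects computed in $S$.

\begin{lemma}\label{index}
Let $a\in L$.
Then $\ind_S(a)\le\ind_L(a)$ for every sublattice $S$ containing $a$.
If $\ind_L(a)$ is infinite, then $\ind_S(a)$ exceeds any given integer for some finitely generated $S$.
If $\ind_L(a)$ is finite, then $S/\Theta^S_a\cong L/\Theta_a$ for some finitely generated $S$.
\end{lemma}

\begin{proof}
The restriction of $\Theta_a$ to $S$ is contained in $\Theta_a^S$, which gives the inequality.
Given $n$ elements in distinct classes of $\Theta_a$, choose a polynomial distinguishing each pair of them.
Let $S$ be generated by $a$, these $n$ elements, and the coefficients of the chosen polynomials.
Then $\ind_S(a)\ge n$.
If $n=\ind_L(a)$, then $S$ maps onto $L/\Theta_a$, and counting classes shows that $\Theta_a^S$ is the restriction of $\Theta_a$.
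\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Condition (ii) passes to sublattices, so it implies (i) by Theorem~\ref{main}.

Assume (i).
If $\ind_L(a)$ is infinite, then by Lemma~\ref{index} the element $a$ has infinite lower index in some countable sublattice.
This contradicts Proposition~\ref{necessity}.
The argument for upper indices is dual, so (iii) holds.

Assume (iii).
Condition (W) holds in $L$ because it holds in every finitely generated sublattice.
Given $a\in L$, choose a finitely generated $S$ with $S/\Theta_a^S\cong L/\Theta_a$.
By Proposition~\ref{necessity}, some homomorphism from $S$ onto a finite lower bounded lattice $K$ pins $a$ from below.
Then $S/\Theta_a^S$ is a quotient of $K$, so $L/\Theta_a$ is finite and lower bounded.
Together with the dual statement, this proves (ii).
\end{proof}

\section{Relation to other types of lattices}\label{types sec}

\subsection{Lattices with no free sublattice of rank three}

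The next proposition comes from the symmetry argument that Galvin and J\'onsson~\cite{GJ} used for chains, and we do not claim it as new.
Its proof uses Whitman's criterion~\cite[Chapter~I]{FJN}: three elements of a lattice satisfying (W) generate a copy of $\FL(3)$ if none of them is below the join, or above the meet, of the other two.

\begin{prop}\label{uncountable}
Every uncountable sublattice $L$ of a free lattice contains $\FL(3)$.
\end{prop}

\begin{proof}
Up to renaming variables there are only countably many lattice terms.
By the pigeonhole principle and the $\Delta$-system lemma, $L$ contains three distinct elements $a_i=t(\mathbf{z},\mathbf{x}_i)$, where $t$ is a single term and $\mathbf{z},\mathbf{x}_1,\mathbf{x}_2,\mathbf{x}_3$ are pairwise disjoint tuples of free generators.
Let $0$ and $1$ be the least and greatest elements of the free lattice on these finitely many generators.

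Suppose $a_1\le a_2\join a_3$.
Apply the endomorphism that fixes $\mathbf{z}$, sends each entry of $\mathbf{x}_1$ to $1$, and sends each entry of $\mathbf{x}_2$ and $\mathbf{x}_3$ to $0$.
We obtain $t(\mathbf{z},\mathbf{1})\le t(\mathbf{z},\mathbf{0})$.
But $t(\mathbf{z},\mathbf{0})\le a_i\le t(\mathbf{z},\mathbf{1})$ for each $i$, so the $a_i$ coincide, which is a contradiction.
By symmetry and duality, Whitman's criterion applies.
\end{proof}

\begin{cor}\label{no FL3}
Suppose $L$ has no sublattice isomorphic to $\FL(3)$.
Then $L$ embeds in a free lattice if and only if it is countable, is pointwise bounded, and satisfies \textup{(W)}.
\end{cor}

\begin{proof}
Combine Proposition~\ref{uncountable} with Theorem~\ref{main}.
\end{proof}

Since $\FL(3)$ contains every countably generated free lattice, it is infinite and satisfies no nontrivial identity.
The corollary therefore applies to all locally finite lattices, and to all lattices in proper varieties.

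\subsection{Locally finite lattices}

A lattice is \newword{locally finite} if its finitely generated sublattices are finite.
For these lattices, we can state our criterion in the language of Reading, Speyer and Thomas.

Let $S$ be a finite semidistributive lattice, and let $\Sha$ be the ground set of its two-acyclic factorization system.
We use the following results from~\cite[Sections~1, 4 and~6]{RST}.
The elements of $S$ are the maximal orthogonal pairs of subsets of $\Sha$, and each cover relation of $S$ is labelled by an element of $\Sha$.
The congruences of $S$ correspond to the upsets $\Che\subseteq\Sha$ of the direct forcing relation~$\forcs$.
The congruence corresponding to $\Che$ contracts exactly the covers whose labels are outside $\Che$, and the factorization system of the quotient has ground set $\Che$.

For $a\in S$, let $\Che_S(a)$ be the smallest $\forcs$-upset containing the labels of all cover relations that involve $a$.

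\begin{cor}\label{loc fin}
For a locally finite lattice $L$, the following are equivalent.
\begin{enumerate}[\qquad\rm(i)]
\item $L$ embeds in a free lattice.
\item $L$ is countable, is semidistributive, and satisfies \textup{(W)}, and every element has finite lower and upper index.
\item $L$ is countable, is semidistributive, and satisfies \textup{(W)}, and for each $a\in L$ the numbers $|\Che_S(a)|$ are bounded as $S$ ranges over the finite sublattices containing $a$.
\end{enumerate}
\end{cor}

\begin{proof}
The equivalence of (i) and (ii) follows from Theorems~\ref{nation} and~\ref{local} and Proposition~\ref{uncountable}.

Let $S$ be a finite semidistributive lattice containing $a$.
The element $a$ is alone in its congruence class if and only if no cover involving $a$ is contracted.
Thus $\Che_S(a)$ corresponds to the largest congruence for which $a$ is alone in its class.
This congruence is the intersection of $\Theta^S_a$ and its dual counterpart.
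Its number of classes $q$ is therefore at least each of the two indices of $a$ in $S$, and at most their product.
The quotient has $|\Che_S(a)|$ join-irreducible elements, so $|\Che_S(a)|\le q\le2^{|\Che_S(a)|}$.
Lemma~\ref{index} and its dual now show that (ii) and (iii) are equivalent.
\end{proof}

\subsection{Finitely generated varieties}

We need two classical results.
By J\'onsson's lemma~\cite{JonssonCD}, every subdirectly irreducible lattice in the variety generated by a finite lattice $N$ has at most $|N|$ elements.
By a theorem of J\'onsson and Kiefer~\cite{JK} (see also~\cite[Chapter~I]{FJN}), a finite sublattice of a free lattice has breadth at most four.
That is, the join of any nonempty subset is already the join of at most four of its elements.

\begin{proof}[Proof of Theorem~\ref{variety}]
Suppose $L$ is in the variety generated by the finite lattice $N$.
Then $L$ is locally finite.
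By Corollary~\ref{loc fin}, Lemma~\ref{index} and duality, it is enough to prove the following: if $L$ is semidistributive and satisfies (W), then $\ind_S(a)\le|N|^4$ for every finite sublattice $S$ and every $a\in S$.

If $a$ is the least element of $S$, its lower index is $1$.
Otherwise, by Theorem~\ref{nation} and the bound on breadth, $a$ is the join of at most four join-irreducible elements of $S$.
Let $j$ be one of them, and let $j_*$ be the unique element covered by $j$.
Choose a congruence of $S$ that is maximal among those not identifying $j$ with $j_*$.
The quotient is subdirectly irreducible, so it has at most $|N|$ elements.
The quotient map $h_j$ pins $j$ from below: if $j\not\le b$, then $j\meet b\le j_*$, so $h_j(j)\meet h_j(b)\le h_j(j_*)<h_j(j)$.

The product of these at most four maps pins each of the chosen join-irreducible elements from below, so it pins their join $a$ from below.
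Hence $\ind_S(a)\le|N|^4$.
\end{proof}

\section{Examples and counterexamples}\label{examples sec}

Our first example, taken from~\cite[Section~3.3]{RST}, shows why the proof of Theorem~\ref{main} must allow fibers without least elements.

\begin{eg}[A sublattice of $\FL(3)$ that is not projective]\label{two chains}
Let $L$ consist of two mutually incomparable chains $(x_i)_{i\in\ZZ}$ and $(y_i)_{i\in\ZZ}$, together with a least element $0$ and a greatest element $1$.
This lattice satisfies (W).
Cut one chain into a nonempty lower part and a nonempty upper part, collapse each part to a point, and collapse the other chain to a point.
The result is a homomorphism onto the pentagon, which is both lower and upper bounded.
Every element of $L$ is pinned from below by one such map and from above by one such map.
Thus $L$ embeds in $\FL(3)$.

On the other hand, $1=x_i\join y_j$ for all $i$ and $j$, so every nontrivial join cover of $1$ can be properly refined.
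This cannot happen in a projective lattice~\cite{FN}.
\end{eg}

\begin{eg}[A locally finite semidistributive lattice with (W) that does not embed]\label{nested}
Let $P_0=\{a\}$.
Form $P_n$ from $P_{n-1}$ by adding an element $c_n$ incomparable to all of $P_{n-1}$, a new least element $0_n$, and a new greatest element $1_n$.
The element $c_n$ has join $1_n$ and meet $0_n$ with every element of $P_{n-1}$.
It follows easily, by induction, that each $P_n$ is semidistributive and satisfies (W).
Thus the union $P_\infty$ is a countable, locally finite, semidistributive lattice with (W), and all of its finitely generated sublattices embed in free lattices.

Suppose $h$ is a homomorphism on $P_\infty$ with $h(c_m)=h(c_n)$ for some $m<n$.
Then $h(1_n)=h(c_m\join c_n)=h(c_m\meet c_n)=h(0_n)$, so $h(a)=h(0_n)$, and $h$ does not pin $a$ from below.
Hence $a$ has infinite lower index, and $P_\infty$ does not embed in a free lattice.
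\end{eg}

We conclude by showing that the criterion in Theorem~\ref{main} is, in a precise sense, as simple as possible.
The lattice structures on the set $\NN$ form a closed subset $\mathcal{L}$ of the Polish space of pairs of binary operations on $\NN$.
Let $\mathcal{E}\subseteq\mathcal{L}$ consist of those that embed in a free lattice.
From its definition, one sees only that $\mathcal{E}$ is analytic.
Recall that a set is $\boldsymbol{\Pi}^0_3$ if it is a countable intersection of countable unions of closed sets.

\begin{cor}\label{borel}
The set $\mathcal{E}$ is $\boldsymbol{\Pi}^0_3$-complete.
In particular, it is Borel.
\end{cor}

\begin{proof}
Condition (W) is closed.
Fix $a\in\NN$ and a finite lattice $K$.
The pairs $(L,h)\in\mathcal{L}\times K^{\NN}$ for which $h$ is a homomorphism pinning $a$ from below form a closed set.
Its projection to $\mathcal{L}$ is closed, because $K^{\NN}$ is compact.
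Take the union over the countably many finite lower bounded lattices $K$, and then the intersection over all $a$.
Together with the dual construction, this shows by Theorem~\ref{main} that $\mathcal{E}$ is $\boldsymbol{\Pi}^0_3$.

The set $Z$ of matrices in $\{0,1\}^{\NN\times\NN}$ with finitely many $1$'s in each row is $\boldsymbol{\Pi}^0_3$-complete~\cite[Section~23.A]{Kechris}.
Given a matrix $z$, let $n_i\in\NN\cup\{\infty\}$ be the number of $1$'s in row $i$.
Let $L_z$ be the linear sum $P_{n_0}+P_{n_1}+\cdots$ of lattices from Example~\ref{nested}, in which each summand lies below the next.
The lattice $L_z$ is an increasing union of finite sublattices, the $t$-th of which is determined by the $t\times t$ corner of $z$.
Numbering the elements in order of appearance makes $z\mapsto L_z$ a continuous map to $\mathcal{L}$.

If $z\notin Z$, then $L_z$ contains $P_\infty$, so $L_z\notin\mathcal{E}$.
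Suppose $z\in Z$.
Linear sums preserve local finiteness, semidistributivity and (W).
Collapsing everything below a given summand to one point, and everything above it to another, gives a finite quotient that pins each element of that summand from both sides.
By Corollary~\ref{loc fin}, $L_z\in\mathcal{E}$.
\end{proof}

\end{document}
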